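\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Equations for Curves of Conics and the Enumerativity of
  Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} This paper gives a short proof of Coskun's
theorem that Gromov-Witten invariants of the Hilbert scheme of conics
in $\P^N$ count cubic surfaces and, under a non-degeneracy hypothesis,
quartic Del Pezzo surfaces. We obtain the equations of the surface from
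the Riemann-Roch theorem on the source of the stable map. No
classification of surfaces is needed.

\tableofcontents
\bigskip

\noindent 2020 {\it Mathematics Subject Classification}: 14N35, 14N10,
14J26

\section{Introduction}

This paper studies rational curves in the Hilbert scheme $X^N$ of
conics in $\P^N$. The ground field is $\C$.

A pencil of conics on a Del Pezzo surface $D_n \subset \P^n \subset
\P^N$ is a rational curve in $X^N$, of class $d_n$ say. One may
therefore hope to count the surfaces $D_n$ that meet general linear
spaces by a Gromov-Witten invariant of $X^N$. The difficulty is that
$X^N$ is not convex, and there are stable maps of class $d_n$ which
have nothing to do with a smooth $D_n$. Coskun (\cite{coskun}, Theorem
6.5) proved that such maps never satisfy the incidence conditions when
$n=3$, nor when $n=4$ and the conditions are too many for a $\P^3$ to
satisfy. We reprove this result, for every $N$ and under the same
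hypotheses, as Theorem \ref{main}. \smallskip

\noindent {\bf The method.} The forms of degree $k$ on a varying conic
make up a globally generated vector bundle on $X^N$. Its pull-back to a
nodal curve of genus zero has no $H^1$, so the number of sections
depends only on the class of the map. Hence the conics of {\it any}
stable map of class $d_n$ satisfy at least as many equations as $D_n$
does (\S 2). For $n=3$ they lie on a cubic in a $\P^3$. For $n=4$ they
lie on two quadrics in a $\P^4$, and the only case that needs further
thought is that of quadrics with a common factor (\S 3). A count of
parameters then finishes the proof (\S 4). \smallskip

\noindent {\bf Earlier work.} The only previous proof we know is the
one in \cite{coskun}. It determines the variety $V$ swept out by the
conics in stages: its span, the dimension of its components, its degree
and its irreducibility. For $n=4$ it bounds the dimensions of the
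various unions of planes, quadrics, cones and cubics, and then goes
through the Del Pezzo-Nagata classification of surfaces of degree $n$
in $\P^n$. The equations make both the list of unions and the
classification unnecessary.

Several ideas below come from that proof: the plan of counting
parameters for subvarieties of $\P^N$ in place of stable maps, the use
of connectedness to control one-dimensional components of $V$, and the
way contracted components are excluded. The one reducible configuration
that we still meet, a cubic surface and a plane, is also on Coskun's
list. The vanishing of $H^1$ is a standard device; Kontsevich uses it
to construct bundles on spaces of stable maps (\cite{kontsevich}, \S
2.2). For $k=1$ our estimate is the familiar bound on the span of a
rational curve in a Grassmannian (see \cite{buch}, \cite{bkt}). What we
add is its use for $k=2$ and $3$, which leads to Proposition
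\ref{equations}. No result of \cite{coskun} is used in the proof.

\section{Preliminaries}

\noindent {\bf Notation.} Throughout, $n \in \{3,4\}$ and $N \geq n$. A
{\it conic} is a subscheme of $\P^N$ with Hilbert polynomial $2t+1$, or
equivalently the zero scheme of a non-zero quadratic form on a plane.
When we say that a form vanishes on a conic, or that a conic lies on a
surface, we mean this scheme-theoretically. A {\it rational tree} is a
connected projective nodal curve of arithmetic genus zero.

\subsection{Cubic and quartic Del Pezzo surfaces}

Let $\B_3$ be the space of all cubic surfaces in 3-planes of $\P^N$.
Let $\B_4$ be the space of all complete intersections of two quadrics
in 4-planes of $\P^N$. The first is a $\P^{19}$-bundle over $\G(3,N)$.
The second is open in a bundle over $\G(4,N)$ whose fiber is the
26-dimensional Grassmannian of pencils of quadrics. Thus $\B_n$ is
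irreducible of dimension
$$\nu = N(n+1)-n+10.$$
Its smooth members form a dense open set, and they are the Del Pezzo
surfaces $D_n$. Such a surface $S$ has $\O_S(-K_S) = \O_S(1)$ and
$H^1(S,\O_S)=0$, and
\begin{equation}\label{hilbert}
h^0(S,\O_S(k)) = n\binom{k+1}{2}+1 \qquad (k \geq 1).
\end{equation}
We recall the following classical fact with its proof.

\begin{lemma}\label{pencils}
  The conics on a smooth $S \in \B_n$ form finitely many complete
  linear systems, each of which is a pencil without base points.
\end{lemma}

\noindent {\bf Proof:} By adjunction a conic $Q \subset S$ has $Q^2=0$,
while a line has self-intersection $-1$. So $Q$ is smooth or a pair of
distinct incident lines, and $\O_Q(Q)$ has degree zero on each
component. It is therefore trivial, and the sequence
$$0 \rightarrow \O_S \rightarrow \O_S(Q) \rightarrow \O_Q \rightarrow 0$$
shows that $|Q|$ is a pencil without base points. The class $nQ+2K_S$
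has square $-4n$ in the negative definite lattice $K_S^{\perp} \subset
\mathrm{Pic}(S)$, which leaves finitely many choices for $|Q|$. $\Box$
\smallskip

Each pencil defines an injective morphism $j: \P^1 \rightarrow X^N$,
along which the universal conic pulls back to the conic bundle $S
\rightarrow \P^1$. The image of $j$ is called a {\it curve of conics}
on $S$. Different pencils on $S$ give disjoint curves.

\subsection{Vector bundles on the space of conics}

The space $X^N$ is a $\P^5$-bundle over $\G(2,N)$. Let $F_1$ be the
rank 3 bundle on $X^N$ of linear forms on the plane of the conic, and
let $L \subset \Sym^2 F_1$ be the line bundle spanned by the equation
of the conic. For $k \geq 2$ put
$$F_k = \Sym^k F_1 \, / \, (L \otimes \Sym^{k-2} F_1).$$
For every $k \geq 1$, $F_k$ is the direct image of $\O(k)$ from the
universal conic. It is a vector bundle of rank $2k+1$ with fiber
$H^0(Q,\O_Q(k))$ at $[Q]$, and it is generated by the forms of degree
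$k$ on $\P^N$.

Let $\mu: C \rightarrow X^N$ be a morphism from a rational tree. Since
$\mu^*F_k$ is a quotient of a trivial bundle on a curve with
$H^1(C,\O_C)=0$, we have $H^1(C,\mu^*F_k)=0$. By Riemann-Roch,
\begin{equation}\label{rr}
h^0(C,\mu^*F_k) = \deg \mu^*F_k + 2k+1.
\end{equation}
For a curve of conics $j$ on $S$ the left side is $h^0(S,\O_S(k))$. So
(\ref{hilbert}) gives
$$\deg j^*F_1 = n-2, \qquad
\deg j^*L = 4 \deg j^*F_1 - \deg j^*F_2 = n-4.$$
As $c_1(F_1)$ and $c_1(L)$ generate $H^2(X^N,\Z)$, all curves of conics
on surfaces $D_n$ have the same homology class. This is the class
$d_n$.

\begin{lemma}\label{conditions}
  Let $\mu: C \rightarrow X^N$ be a morphism of class $d_n$ from a
  rational tree, and let $Q_c$ be the conic $\mu(c)$. Vanishing on all
  the $Q_c$, $c \in C$, imposes at most $n\binom{k+1}{2}+1$ linear
  conditions on forms of degree $k \geq 1$.
\end{lemma}

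\noindent {\bf Proof:} The forms that vanish on all the $Q_c$ are the
kernel of
$$H^0(\P^N,\O(k)) \rightarrow H^0(C,\mu^*F_k).$$
By (\ref{rr}) the dimension of the target depends only on the class of
$\mu$. We may therefore compute it on a curve of conics, where it is
given by (\ref{hilbert}). $\Box$

\section{The equations of a tree of conics}

In this section we find a surface, or failing that a $\P^3$, which
contains the conics of an arbitrary map of class $d_n$. \smallskip

\noindent {\bf Notation.} We keep the notation of Lemma
\ref{conditions}. Let $P_c$ be the plane of $Q_c$, and let $V \subset
\P^N$ be the set-theoretic union of the $Q_c$. It is closed because $C$
is projective.

\begin{proposition}\label{equations}
  Either all the conics $Q_c$ lie on one surface $S \in \B_n$, or $n=4$
  and one of the following holds:
\begin{enumerate}
\item $V$ is contained in a $\P^3$;
\item $V \subset T \cup P$, where $T$ is a cubic surface (possibly
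  reducible or non-reduced) in a 3-plane $H$, and $P$ is a plane which
  meets $H$ in a line of $T$.
\end{enumerate}
\end{proposition}

\noindent {\bf Proof:} By Lemma \ref{conditions} with $k=1$, the conics
lie in a $\P^n$. We work in this space. If $n=3$, they impose at most
19 conditions on the 20-dimensional space of cubic forms, and we are
done.

Let $n=4$, and assume that $V$ is in no hyperplane of $\P^4$. The
conics impose at most 13 conditions on the 15-dimensional space of
quadratic forms, so two independent quadrics vanish on all of them. If
these have no common factor, they define the required $S$. Otherwise
they are $x_0x_1$ and $x_0x_2$, where the $x_i$ are non-zero linear
forms and $x_1,x_2$ are independent. Then
$$V \subset H \cup P, \qquad H = \{x_0=0\}, \quad P = \{x_1=x_2=0\},$$
and $P \not\subset H$ since $V \not\subset H$. \smallskip

\noindent {\bf Claim:} $P \subset V$. \smallskip

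Suppose not. Then $V \cap P$ contains only finitely many irreducible
curves. A conic $Q_c$ has a point outside $H$ if and only if it
contains one of these curves that is not in $H$. The first condition is
open in $c$, because the universal conic is flat, and the second is
closed. As $C$ is connected and $V \not\subset H$, they hold for every
$c$. In particular, $x_0|_{P_c} \neq 0$ for every $c$.

The forms $x_0x_1$ and $x_0x_2$ vanish on each $Q_c$, so they give
sections of $\mu^*L$. Let $C'$ be an irreducible component of $C$. If
one of the two sections is not identically zero on $C'$, then $\deg
\mu^*L|_{C'} \geq 0$. If both are, then $P_c = P$ for all $c \in C'$,
and evaluation at a point of $P \setminus V$ trivializes
$\mu^*L|_{C'}$. Thus $\mu^*L$ has non-negative degree on every
component. Its total degree is $n-4=0$ and $C$ is a rational tree, so
$\mu^*L$ is trivial and $h^0(C,\mu^*L)=1$.

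Hence there is $(\alpha,\beta) \neq (0,0)$ such that $x_0(\alpha x_1 +
\beta x_2)$ vanishes on every plane $P_c$. Since $x_0|_{P_c} \neq 0$,
so does $\alpha x_1+\beta x_2$. This puts $V$ in a hyperplane, contrary
to assumption, and proves the claim. \smallskip

By Lemma \ref{conditions} with $k=3$, at least $35-25=10$ independent
cubics vanish on all the conics. If such a cubic is $x_0g$, then the
quadric $g$ vanishes on $P$ by the claim, and these quadrics form a
space of dimension only $15-6=9$. So one of the cubics is not divisible
by $x_0$. It cuts out on $H$ a cubic surface $T$ which contains $V \cap
H$, and in particular the line $P \cap H$. This is case 2. $\Box$

\section{Enumerativity of the Gromov-Witten invariants}

In this section we deduce the theorem from Proposition \ref{equations}.
\smallskip

\noindent {\bf Notation.} Let $\gamma_a$ be the class of the locus in
$X^N$ of conics that meet a given linear space of dimension $a$. We
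consider the genus zero invariant $I_{d_n}(\gamma_{a_1}, \dots,
\gamma_{a_m})$. As in \cite{coskun}, we assume that $0 \leq a_i < N-2$
and that the codimensions $N-1-a_i$ of the classes add up to the
virtual dimension $\nu+m$ of $\overline{M}_{0,m}(X^N,d_n)$. In other
words,
\begin{equation}\label{balance}
\sum_{i=1}^m (N-a_i) = \nu+2m.
\end{equation}

\begin{definition}[\cite{coskun}, Definition 6.1]
  The invariant $I_{d_n}(\gamma_{a_1}, \dots, \gamma_{a_m})$ is {\bf
    enumerative} if the following holds for general linear spaces
  $\Lambda_i \subset \P^N$ of dimension $a_i$. Whenever $(C,p_1, \dots,
  p_m;\mu) \in \overline{M}_{0,m}(X^N,d_n)$ is such that the conic
  $\mu(p_i)$ meets $\Lambda_i$ for every $i$, the curve $C$ is
  irreducible, $\mu$ is injective, and $\mu(C)$ is a curve of conics on
  a smooth $D_n$.
\end{definition}

\begin{theorem}[Coskun]\label{main}
  Suppose that either
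\begin{enumerate}
\item $n=3$, or
\item $n=4$ and $\ \sum_{i=1}^m (N-3-a_i) > 4(N-3)$.
\end{enumerate}
Then the invariant $I_{d_n}(\gamma_{a_1}, \dots, \gamma_{a_m})$ of
$X^N$ is enumerative.
\end{theorem}

\noindent Our convention $N \geq n$ costs nothing here: $a_i<N-2$
forces $N \geq 3$, and the inequality in case 2 fails for $N=3$.
\smallskip

\noindent {\bf Proof:} Call $(q_1, \dots, q_m) \in (\P^N)^m$ {\it
  special} if all the $q_i$ lie on
\begin{enumerate}
\item[(a)] a singular member of $\B_n$, or
\item[(b)] a smooth member $S$ of $\B_n$, in such a way that some conic
  on $S$ contains $q_i$ and $q_{i'}$ for two indices $i \neq i'$,
\end{enumerate}
or, when $n=4$, on
\begin{enumerate}
\item[(c)] a $\P^3$, or
\item[(d)] a union $T \cup P$ as in Proposition \ref{equations}.
\end{enumerate}

\noindent {\bf Claim 1:} For general $\Lambda_i$, the product
$\Lambda_1 \times \cdots \times \Lambda_m$ contains no special point.
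\smallskip

The choices of $(\Lambda_1, \dots, \Lambda_m)$ whose product contains a
given point of $(\P^N)^m$ have codimension $\sum (N-a_i) = \nu+2m$ in
the product of Grassmannians. So it is enough to see that the special
points form a constructible set of dimension less than $\nu+2m$.

Those of type (a) depend on at most $(\nu-1)+2m$ parameters. By Lemma
\ref{pencils}, two points on a conic of a given $S$ depend on 3
parameters, so type (b) has dimension at most $\nu+3+2(m-2)$. Type (c)
has dimension at most $4(N-3)+3m$, and by (\ref{balance}) the
hypothesis of the theorem says exactly that this is less than $\nu+2m$.
For type (d) we choose a $\P^4$, a hyperplane $H$ and a plane $P
\not\subset H$ in it, and a cubic surface in $H$ through the line $H
\cap P$. This takes
$$5(N-4)+4+6+15 = \nu-1$$
parameters, and the points take $2m$ more. The claim follows.
\smallskip

Fix such $\Lambda_i$. Let $(C,p_1, \dots, p_m;\mu)$ be a stable map of
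class $d_n$ which satisfies the incidences, and choose $q_i \in Q_{p_i}
\cap \Lambda_i$. The point $(q_1, \dots, q_m)$ is not of type (c) or
(d), so by Proposition \ref{equations} all the conics $Q_c$ lie on a
surface $S \in \B_n$. It is not of type (a), so $S$ is a smooth $D_n$.
\smallskip

\noindent {\bf Claim 2:} $C$ is irreducible, and $\mu$ maps it
bijectively onto a curve of conics on $S$. \smallskip

By Lemma \ref{pencils} the conics on $S$ form a finite disjoint union
of curves in $X^N$. Being connected, $\mu(C)$ lies in one of them, say
$j(\P^1)$. Both $\mu$ and $j$ have class $d_n$, so $\mu$ has degree one
over this curve. Hence on one component $C_0$ of $C$ the map $\mu$ is
$j$ composed with an isomorphism $C_0 \cong \P^1$, and all other
components are contracted.

If $C \neq C_0$, the dual tree of $C$ has a leaf other than $C_0$. This
component is contracted and contains only one node, so by stability it
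carries two marked points $p_i$ and $p_{i'}$. Then $q_i$ and $q_{i'}$
lie on the same conic of $S$, and $(q_1, \dots, q_m)$ is of type (b).
This contradicts Claim 1. Therefore $C=C_0$, which proves Claim 2 and
the theorem. $\Box$ \smallskip

\noindent {\bf Remark.} A cubic surface has 27 pencils of conics and a
quartic Del Pezzo surface has 10. By \cite{coskun}, Proposition 6.3, an
enumerative invariant is accordingly 27 or 10 times the number of
surfaces $D_n$ that meet all the $\Lambda_i$. This is how the theorem
is applied there to compute invariants of $X^N$.

\end{document}
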